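\documentclass{amsproc}

\usepackage{amsmath, amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\cd}{\mathbb{C}^2}
\newcommand{\pu}{\mathbb{P}^1}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\db}{\overline\partial}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\jac}{Jac}

\begin{document}

\title[Connected Julia sets and attracting orbits]{An elementary proof that hyperbolic H\'enon maps with connected Julia sets have attracting or repelling orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


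\begin{abstract}
Dujardin proved that a hyperbolic polynomial diffeomorphism of $\cd$ with connected Julia set has an attracting or a repelling periodic orbit. We give an elementary proof. A winding number replaces Brunella's theorem on invariant foliations. The chain rule replaces the Bowen--Ruelle theorem and quasiconformal holonomy. A lemma on subharmonic functions in the plane replaces the connectivity theory of Bedford and Smillie.
\end{abstract}

\maketitle

\section*{Introduction}

A hyperbolic polynomial of one variable with connected Julia set has an attracting cycle in $\cc$. Indeed, without such a cycle some critical point escapes to infinity, and an escaping critical point disconnects the Julia set.\\

Now let $f$ be a polynomial diffeomorphism of $\cd$ with non trivial dynamics, that is, of dynamical degree $d\geq 2$. Write $K^+$ and $K^-$ for the sets of points whose forward, respectively backward, orbit is bounded. Put $K=K^+\cap K^-$ and $J=\partial K^+\cap\partial K^-$. One calls $f$ {\sl hyperbolic} when $J$ is a hyperbolic set. Our purpose is to reprove the theorem announced in the abstract of \cite{du}.

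\begin{thm}[{\cite[Theorem 3.1]{du}}]\label{thm:main}
If $f$ is hyperbolic, $\abs{\jac f}\leq 1$, and $J$ is connected, then $\Int(K^+)\neq\emptyset$ and $f$ has an attracting periodic orbit.
\end{thm}

When $\abs{\jac f}>1$, the theorem applied to $f^{-1}$ gives a repelling orbit. It also shows that a hyperbolic map with connected Julia set is never conservative, which is \cite[Corollary A.3]{bs7}.\\

The only earlier proof we know is that of \cite{du}. It starts from the connectivity criterion of Bedford and Smillie \cite[Theorem 0.2]{bs6}, which rests on Pesin theory and on the Lyapunov exponent formula of \cite{bs5}. If there is no sink, \cite[Proposition 2.7]{bs7} then gives an invariant lamination of all of $\cd$. Its holonomy is quasiconformal, and holomorphic off a set which is negligible by the Bowen--Ruelle theorem \cite{br}. So the lamination is a holomorphic foliation. It extends to $\mathbb{P}^2$, and this contradicts a theorem of Brunella \cite{bru}, an argument that \cite{du} credits to Favre.

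We use none of these results. The prerequisites are the basic facts on H\'enon maps listed in \S\ref{subs:prel} and textbook hyperbolic dynamics. As in one variable, the proof has two parts. In \S\ref{sec:crit} we show that if all of $K$ is hyperbolic, then the Green function has a critical point along some unstable manifold. In \S\ref{sec:disc} we show that such a point disconnects the unstable slice of $K$ through a fixed point. The theorem follows in \S\ref{sec:proof} by applying this to both $f$ and $f^{-1}$.\\

From \cite{du} we keep the idea of reaching a contradiction by showing that the stable directions vary holomorphically. We work with a line field, and never integrate or compactify it. Its continuity is an infinitesimal form of \cite[Proposition 2.7]{bs7}. The estimate that makes it holomorphic is the one behind the regularity of codimension one stable distributions, see Hirsch--Pugh \cite{hp} and Ghys \cite{gh}. Smooth approximations whose $\db$ tends to zero are used for a similar purpose by Zhang \cite{zh}, for holomorphic Anosov maps. Lemma \ref{lem:winding} is a special case of a theorem that Cantat and Dujardin \cite{cd} deduce from Brunella's; we have not seen the winding number proof elsewhere. Unstable critical points and their link with connectivity are due to Bedford and Smillie \cite{bs5,bs6}, and \S\ref{sec:disc} is a direct proof of the small part of their theory that we need.

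\section{Maps with hyperbolic filled Julia sets}\label{sec:crit}

\subsection{Preliminaries on H\'enon maps}\label{subs:prel}

By \cite{fm} we may take $f$ to be a composition of maps $(z,w)\mapsto(p_i(z)+a_iw,z)$, with $a_i\neq0$, $\deg p_i\geq2$ and $d=\prod\deg p_i$. The first coordinate of $f(z,0)$ is then a polynomial of degree $d$. After exchanging $z$ and $w$, the inverse of $f$ has the same form, so each fact below has a counterpart for $f^{-1}$. Put
$$U^+=\cd\setminus K^+,\qquad \bb=\set{\abs z\leq R,\ \abs w\leq R},\qquad V^+=\set{\abs z>R,\ \abs w<\abs z}.$$
We use the following standard facts \cite{fm,bs1,ho}.

\begin{description}
\item[Filtration] For every large $R$ we have $K\subset\bb$, $f(V^+)\subset V^+\subset U^+$, and both $f(\bb)$ and $K^-$ lie in $\bb\cup V^+$. So an orbit segment with both ends in $\bb$ lies in $\bb$.

\item[Green function] The function $G^+=\lim d^{-n}\log^+\norm{f^n}$ is continuous and plurisubharmonic. It vanishes exactly on $K^+$ and satisfies $G^+\circ f=d\,G^+$. On $U^+$ it is pluriharmonic, and the holomorphic form $\partial G^+$ has no zero. On $V^+$ we have $G^+=\log\abs z+O(1)$. In particular
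\begin{equation}\label{eq:bounded}
(\bb\cup V^+)\cap\set{G^+\leq d}\ \text{ is bounded.}
\end{equation}

\item[Hyperbolic maps] If $f$ is hyperbolic, then $J$ is an infinite basic set of saddle type: it is locally maximal and transitive, and periodic points are dense in it. If also $\abs{\jac f}\leq1$, then $\Int(K^+)$ is the union of the basins of the attracting periodic orbits \cite[Theorem 5.6]{bs1}.
\end{description}

\subsection{A result on holomorphic line fields}

A {\sl line field} is a map $s:\cd\to\pu$, where $s(x)$ is viewed as a complex line of tangent vectors at $x$. The next lemma does not require hyperbolicity.

\begin{lem}\label{lem:winding}
No holomorphic line field on $\cd$ agrees with $\ker\partial G^+$ on $U^+$.
\end{lem}

\begin{proof}
Holomorphic line bundles on $\cd$ are trivial, so such a field would be the kernel of a nowhere vanishing holomorphic form $\alpha=a\,dz+b\,dw$. On $U^+$ write $\alpha=h\,\partial G^+$, where $h$ has no zero. Since $G^+\circ f=d\,G^+$, the form $\alpha\wedge f^*\alpha$ vanishes on $U^+$, hence everywhere. Thus $f^*\alpha=u\alpha$ for an entire function $u$ without zeros, and
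$$u\,h=d\cdot(h\circ f)\quad\text{on }U^+.$$

Let $\gamma$ be the circle $\set{\abs z=r,\ w=0}$ with $r$ large, and let $\nu$ be the winding number of $h$ along $\gamma$. In $V^+$ the loop $f\circ\gamma$ is homotopic to $d$ times $\gamma$, so $h\circ f$ has winding number $d\nu$ along $\gamma$. That of $u$ is $0$. Hence $\nu=d\nu$, and $\nu=0$.

The function $G^+(z,0)-\log\abs z$ is harmonic and bounded near infinity, so
$$\frac{\partial G^+}{\partial z}(z,0)=\frac1{2z}+O(\abs z^{-2}).$$
Therefore the entire function $a(z,0)$, which equals $h\,\partial G^+/\partial z$ on $\gamma$, has winding number $-1$ along $\gamma$. This contradicts the argument principle.
\end{proof}

\subsection{Stable and unstable directions}

For the rest of this section we assume that $K$ is a hyperbolic set of saddle type. Nothing is assumed about the Jacobian. We first record what the usual cone fields give.

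For each large $R$ there are constants $C>0$ and $\theta<1$ with the following property. If $x$ and $y=f^n(x)$ lie in $\bb$, there are unit vectors $v^s$, $v^u$ such that
\begin{equation}\label{eq:cones}
\abs{Df^i(x)v^s}\leq C\theta^i\quad\text{and}\quad\abs{Df^{-i}(y)v^u}\leq C\theta^i\qquad(0\leq i\leq n).
\end{equation}
Indeed, let $N$ be a neighborhood of $K$ carrying stable and unstable cone fields. For an orbit segment in $N$, pull back a vector of the stable cone at $y$, and push forward a vector of the unstable cone at $x$. In general, the compact sets $\bigcap_{\abs i\leq m}f^i(\bb)$ decrease to $K$, so one of them lies in $N$. For that $m$, only the first $m$ and the last $m$ points of the segment can lie outside $N$, and this only affects $C$.

For $x\in K^+$, let $E^s(x)$ be the space of vectors $v$ such that $(Df^i(x)v)_{i\geq0}$ is bounded. Take $R$ so large that $x\in\bb$, and let $n\to\infty$ in \eqref{eq:cones}. The first inequality gives a unit vector $v$ with $\abs{Df^i(x)v}\leq C\theta^i$ for all $i\geq0$. The second gives $\norm{Df^n(x)}\to\infty$. So $E^s(x)$ is the line $\cc v$. The bound on $v$ is a closed condition, so $E^s$ is continuous on $K^+$. It is clearly invariant. In the same way we get a continuous invariant line field $E^u$ on $K^-$, tangent to the unstable manifolds. On $K$ these two fields form the hyperbolic splitting.

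\begin{lem}\label{lem:limit}
Suppose that $x_j\to x$, $k_j\to\infty$ and $y_j=f^{k_j}(x_j)\to y$. Put $M_j=Df^{k_j}(x_j)$. Then $x\in K^+$, $y\in K^-$ and $\abs{\det M_j}/\norm{M_j}\to0$. Moreover, if linear forms $\ell_j$ converge to a form $\ell$ which is nonzero on $E^u(y)$, then
$$\ker(\ell_jM_j)\to E^s(x)\qquad\text{and}\qquad\liminf\frac{\norm{\ell_jM_j}}{\norm{M_j}}>0.$$
\end{lem}

\begin{proof}
Choose $R$ so that $\bb$ contains all the $x_j$ and $y_j$. The orbit segments joining them lie in $\bb$, so $x\in K^+$ and $y\in K^-$. Take $v^s_j$, $v^u_j$ as in \eqref{eq:cones}. Then $M_jv_j^s\to0$ and $M_j^{-1}v_j^u\to0$. So the smaller singular value $\abs{\det M_j}/\norm{M_j}$ tends to $0$, and the larger one $\norm{M_j}$ tends to infinity.

It suffices to prove the remaining claims along subsequences for which $v_j^s\to v^s$, $v_j^u\to v^u$ and $M_j/\norm{M_j}\to M$. By \eqref{eq:cones}, $v^s$ spans $E^s(x)$ and $v^u$ spans $E^u(y)$. We have $\norm M=1$ and $Mv^s=0$. For every vector $e$,
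$$\det(Me,v^u)=\lim\frac{\det M_j}{\norm{M_j}}\det(e,M_j^{-1}v_j^u)=0.$$
Thus $M$ has kernel $E^s(x)$ and image $E^u(y)$. It follows that the limit $\ell M$ of $\ell_jM_j/\norm{M_j}$ is a nonzero form with kernel $E^s(x)$.
\end{proof}

\subsection{Existence of critical points}

\begin{defi}
An {\sl unstable critical point} is a point $y\in K^-\cap U^+$ at which $\partial G^+$ vanishes on $E^u(y)$.
\end{defi}

\begin{prop}\label{prop:crit}
If $K$ is a hyperbolic set of saddle type, then $f$ has an unstable critical point.
\end{prop}

\begin{proof}
Suppose there is none. Define an invariant line field on $\cd$ by
$$s=\ker\partial G^+\ \text{ on }U^+,\qquad s=E^s\ \text{ on }K^+.$$
Then $s(y)\neq E^u(y)$ for every $y\in K^-$. We show that $s$ is holomorphic, which contradicts Lemma \ref{lem:winding}. Let $\tau(x)\leq\infty$ be the first time $k\geq0$ at which $G^+(f^k(x))>1$.\\

\noindent{\bf Step 1.} The field $s$ is continuous.\\

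Its restrictions to $U^+$ and to $K^+$ are continuous, so it suffices to consider points $x_j\in U^+$ converging to some $x\in K^+$. Put $k_j=\tau(x_j)$ and $y_j=f^{k_j}(x_j)$. Since $G^+(x_j)\to0$, we have $k_j\to\infty$, and $1<G^+(y_j)\leq d$ for large $j$. By the filtration and \eqref{eq:bounded}, the $y_j$ are bounded. Along any subsequence on which they converge, the limit lies in $K^-\cap U^+$. Lemma \ref{lem:limit} with $\ell_j=\partial G^+(y_j)$ then gives $s(x_j)=\ker(\ell_jM_j)\to s(x)$.\\

\noindent{\bf Step 2.} Smooth approximations.\\

We choose a smooth line field $s_0$ on $\cd$ such that
$$s_0=s\ \text{ on }\set{G^+\geq1},\qquad s_0(y)\neq E^u(y)\ \text{ for all }y\in K^-.$$
To do so, view $\pu$ as the unit sphere of $\mathbb{R}^3$. Let $\tilde s$ be a smooth $\mathbb{R}^3$-valued map uniformly close to $s$. Let $\chi$ be a smooth cutoff function supported in $U^+$ and equal to $1$ on $\set{G^+\geq1}$. Let $s_0$ be the radial projection of $\chi s+(1-\chi)\tilde s$. Since $K^-\cap\set{G^+\leq1}$ is compact, the second condition holds when $\tilde s$ is close enough to $s$.

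Put $s_n(x)=Df^n(x)^{-1}s_0(f^n(x))$. By the invariance of $s$,
\begin{equation}\label{eq:stationary}
s_n=s\ \text{ on the open set }\set{\tau\leq n}.
\end{equation}

\noindent{\bf Step 3.} Locally uniformly, $s_n\to s$ and $\db s_n\to0$.\\

For a smooth line field $\sigma$, locally the kernel of $a\,dz+b\,dw$, we measure $\db\sigma$ in the spherical metric:
$$\abs{\db\sigma}=\frac{\abs{a\,\db b-b\,\db a}}{\abs a^2+\abs b^2}.$$
Let $n_j\to\infty$ and $x_j\to x$. By compactness and Step 1, it is enough to find a subsequence along which $s_{n_j}(x_j)\to s(x)$ and $\abs{\db s_{n_j}}(x_j)\to0$. If $x\in U^+$, this follows from \eqref{eq:stationary}.

If $x\in K^+$, put $k_j=\min(n_j,\tau(x_j))$. Then $k_j\to\infty$, and $s_{n_j}=s_{k_j}$ near $x_j$ by \eqref{eq:stationary}. As in Step 1, the points $y_j=f^{k_j}(x_j)$ are bounded, so we may assume that they converge to some $y\in K^-$. Near $y$, write $s_0=\ker(a\,dz+b\,dw)$ with $(a,b)$ smooth and nonzero. Near $x_j$, the field $s_{k_j}$ is then the kernel of the row vector
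$$(a_j,b_j)=\big((a,b)\circ f^{k_j}\big)\,Df^{k_j}.$$
Lemma \ref{lem:limit}, with $\ell_j=(a,b)(y_j)$, shows that $s_{k_j}(x_j)\to s(x)$. It also shows that $\abs{a_j}^2+\abs{b_j}^2\geq c\norm{M_j}^2$ at $x_j$, for some $c>0$ and all large $j$.

Both $f^{k_j}$ and $Df^{k_j}$ are holomorphic. So the chain rule and the multiplicativity of determinants give
$$a_j\,\db b_j-b_j\,\db a_j=\det(Df^{k_j})\cdot(f^{k_j})^*\big(a\,\db b-b\,\db a\big).$$
At $x_j$ the right hand side is $O(\abs{\det M_j}\norm{M_j})$. Hence
$$\abs{\db s_{k_j}}(x_j)=O\!\left(\frac{\abs{\det M_j}}{\norm{M_j}}\right)\longrightarrow0,$$
which proves the claim.\\

Reading Step 3 in an affine chart of $\pu$, we get $\db s=0$ in the sense of distributions. So $s$ is holomorphic.
\end{proof}

\section{Maps with unstable critical points}\label{sec:disc}

\subsection{A result on subharmonic functions}

\begin{lem}\label{lem:plane}
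Let $g\geq0$ be a continuous subharmonic function on $\cc$, harmonic on $\set{g>0}$, such that $g(\lambda\zeta)=d\,g(\zeta)$ for some $\abs\lambda>1$. If $g$ has a critical point in $\set{g>0}$, then $\set{g=0}$ has a non empty subset which is compact and relatively open.
\end{lem}

\begin{proof}
Note that $g(0)=0$. Also $g$ is not constant near any point of $\set{g>0}$. Otherwise it would be constant on a component of that set, which would then be both open and closed in $\cc$.\\

\noindent{\bf Step 1.} For $r>0$, the set $\set{g>r}$ has finitely many components, and $g$ is unbounded on each.\\

This is a weak form of the Denjoy--Carleman--Ahlfors theorem, and has a short proof. Let $\Omega_1,\dots,\Omega_N$ be distinct components. Let $g_i$ equal $g-r$ on $\Omega_i$ and $0$ elsewhere. It is subharmonic and not constant, hence unbounded.

Put $\rho=\abs\lambda$ and $m_i(t)=\max_{\abs\zeta\leq t}g_i(\zeta)$. Let $\beta_i(t)$ be the proportion of the area of $D(0,\rho t)$ covered by $\Omega_i$. The mean value inequality on disks of radius $(\rho-1)t$ gives
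$$(1-1/\rho)^2\,m_i(t)\leq\beta_i(t)\,m_i(\rho t).$$
Since $\sum\beta_i\leq1$, the geometric mean of the $\beta_i$ is at most $1/N$. So the geometric mean $m$ of the $m_i$ satisfies $m(\rho t)\geq N(1-1/\rho)^2m(t)$. For a fixed large $t$ we have $m(t)>0$, while $m(\rho^nt)=O(d^n)$. Therefore $N\leq d\,(1-1/\rho)^{-2}$.\\

\noindent{\bf Step 2.} Counting components at a critical level.\\

Suppose the conclusion fails. Then no Jordan curve in $\set{g>0}$ surrounds a zero of $g$. Let $c$ be a critical point with $r=g(c)>0$. By the minimum principle, if $g\geq r$ on a Jordan curve, then $g\geq r$ inside it.

In a suitable holomorphic coordinate $\xi$ centered at $c$, we have $g=r+\operatorname{Re}\xi^q$ with $q\geq2$. Consider two short radii, in the directions $\arg\xi=0$ and $\arg\xi=2\pi/q$. With $c$ removed, they lie in $\set{g>r}$. If they lay in the same component, there would be a Jordan curve in $\set{g>r}\cup\set c$ coinciding with these radii near $c$. Near $c$, it would surround one of the two sectors that they bound. This is impossible, because both sectors contain points with $g<r$ arbitrarily close to $c$.

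So two distinct components of $\set{g>r}$ lie in the component of $\set{g>r/d}$ containing $c$. By Step 1, every component of $\set{g>r/d}$ contains a component of $\set{g>r}$, and the numbers of components are finite. Hence $\set{g>r}$ has strictly more components than $\set{g>r/d}$. But $\zeta\mapsto\lambda\zeta$ maps the second set onto the first, a contradiction.
\end{proof}

\subsection{Unstable slices}

We use three standard properties of a basic set $J$, see for instance \cite{kh}. A backward orbit converging to $J$ lies in the unstable manifold of a point of $J$. Local unstable manifolds depend continuously on the base point. Finally, if $p\in J$ is fixed, then $W^u(p)\cap J$ is dense in $J$.

\begin{prop}\label{prop:slice}
Assume that $f$ is hyperbolic and $K=J$, and let $p\in J$ be a fixed point. Then $J\cap W^u(p)$ has a non empty subset which is compact and relatively open, for the intrinsic topology of $W^u(p)$.
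\end{prop}

\begin{proof}
Proposition \ref{prop:crit} gives an unstable critical point $y$. Its backward orbit consists of unstable critical points and converges to $K=J$. So we may assume that $y\in W^u_{loc}(x)$ for some $x\in J$. Choose points $x_j\in W^u(p)\cap J$ tending to $x$. The disks $W^u_{loc}(x_j)\subset W^u(p)$ have holomorphic parametrizations $\phi_j$ converging locally uniformly to a parametrization $\phi$ of $W^u_{loc}(x)$.

Near $\phi^{-1}(y)$, the function $G^+\circ\phi$ is harmonic. It is not constant there, by the argument at the beginning of the previous proof, since $G^+(x)=0$. So the holomorphic form $\partial(G^+\circ\phi)$ has an isolated zero at $\phi^{-1}(y)$. By Hurwitz's theorem, $\partial(G^+\circ\phi_j)$ has a zero nearby for large $j$. Thus the restriction of $G^+$ to $W^u(p)\cap U^+$ has a critical point.

Let $\psi:\cc\to W^u(p)$ be a linearizing parametrization, so that $f(\psi(\zeta))=\psi(\lambda\zeta)$ with $\abs\lambda>1$. Lemma \ref{lem:plane} applies to $g=G^+\circ\psi$, whose zero set is $\psi^{-1}(K)=\psi^{-1}(J)$.
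\end{proof}

\section{Connected Julia sets and attracting orbits}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \S\ref{subs:prel}, $\Int(K^+)$ is a union of attracting basins. So we assume that it is empty, and prove that $J$ is disconnected.

First, $\Int(K^-)$ is empty too, by the following volume argument from \cite{fm}. The sets $f^{-n}(K^-\cap\bb)$ decrease to $K$. Their volumes do not decrease, since $\abs{\jac f}\leq1$. As $R$ is arbitrarily large, $K^-\setminus K$ has measure zero. So the open set $\Int(K^-)\cap U^+$ is empty, and $\Int(K^-)\subset\Int(K^+)=\emptyset$. It follows that $K=J$.

Replacing $f$ by an iterate, we may assume that it has a fixed point $p\in J$. Apply Proposition \ref{prop:slice} to $f$ and to $f^{-1}$. We get non empty sets $A^u\subset J\cap W^u(p)$ and $A^s\subset J\cap W^s(p)$, each compact and open in its slice. Replacing them by $f^{-n}(A^u)$ and $f^n(A^s)$, we may assume that they lie in $W^u_{loc}(p)$ and $W^s_{loc}(p)$, as close to $p$ as we wish.

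The local product structure identifies a neighborhood of $p$ in $J$ with
$$\big(J\cap W^u_{loc}(p)\big)\times\big(J\cap W^s_{loc}(p)\big).$$
Then $A^u\times A^s$ corresponds to a non empty, compact and open subset of $J$, of arbitrarily small diameter. Since $J$ is not a single point, it is disconnected.
\end{proof}

\begin{rmk}
A reader who grants \cite{bs6}, as is done in \cite{du}, can skip \S\ref{sec:disc}. By Theorems 0.1, 0.2 and 2.1 of \cite{bs6}, a hyperbolic map with $\abs{\jac f}\leq1$ and connected $J$ has no unstable critical point. Proposition \ref{prop:crit} then gives $K\neq J$, hence $\Int(K^+)\neq\emptyset$ by the volume argument above.
\end{rmk}

\end{document}
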